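# A short proof of the Katori–Shirai existence theorem for determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katori and Shirai showed that a locally Hilbert–Schmidt partial isometry $\mathcal W$ defines a unique determinantal point process with kernel $\mathcal W^*\mathcal W$. Their proof quotes the existence theorem of Macchi, Soshnikov and Shirai–Takahashi. We give a short direct proof, valid for every locally Hilbert–Schmidt contraction. An orthogonal projection reduces all the required positivity conditions to a single one, and that one holds because an exponential is positive. The quoted existence theorem and the Katori–Shirai duality for point counts follow in a few lines.

## 1. Introduction

### The theorem

Every base space below is a second countable, locally compact Hausdorff space with a Radon measure. *Bounded* means relatively compact, and $P_\Lambda$ is multiplication by $1_\Lambda$. A *determinantal point process* (DPP) with kernel $K$ is a simple point process with correlation functions $\det[K(x_i,x_j)]_{i,j\le n}$. Uniqueness always means uniqueness in law.

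A bounded operator $\mathcal W:L^2(S_1,\lambda_1)\to L^2(S_2,\lambda_2)$ is *locally Hilbert–Schmidt* if $\mathcal WP_\Lambda$ is Hilbert–Schmidt for every compact $\Lambda$. It has *kernel* $W$ if $\mathcal Wf=\int W(\cdot,x)f(x)\,\lambda_1(dx)$ for all $f\in L^2$ of bounded support. This determines $\mathcal W$ by continuity.

**Theorem 1.** *Let $\mathcal W:L^2(S_1,\lambda_1)\to L^2(S_2,\lambda_2)$ be locally Hilbert–Schmidt, with $\|\mathcal W\|\le1$.*

*(a) $\mathcal W$ has a measurable kernel $W$ such that $x\mapsto\|W(\cdot,x)\|_{L^2(\lambda_2)}$ is locally square integrable. The operator $\mathcal W^*\mathcal W$ has the Hermitian kernel*
$$K_1(x,x')=\int_{S_2}\overline{W(y,x)}\,W(y,x')\,\lambda_2(dy),$$
*and there is a unique DPP on $(S_1,\lambda_1)$ with kernel $K_1$.*

*(b) If $\mathcal W^*$ is also locally Hilbert–Schmidt, then $\mathcal W\mathcal W^*$ has the Hermitian kernel*
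$$K_2(y,y')=\int_{S_1}W(y,x)\,\overline{W(y',x)}\,\lambda_1(dx),$$
*and there is a unique DPP on $(S_2,\lambda_2)$ with kernel $K_2$.*

A partial isometry has norm at most one. So Theorem 1 contains the main theorem of Katori and Shirai [KS, Theorem 1.2] and its version for pairs [KS, Theorem 2.4].

### Earlier proofs

Katori and Shirai construct $W$ and then quote the theorem that every locally trace class operator $0\le\mathcal K\le I$ defines a unique DPP [M, So, ST]. That theorem contains the difficulty, so its proofs are the ones to compare with. There are three standard ones.

1. **Fredholm determinants** (Macchi [M], Soshnikov [So], Shirai–Takahashi [ST]). Local probabilities are expressed through $\det(I-\mathcal K_\Lambda)$ and $\mathcal K_\Lambda(I-\mathcal K_\Lambda)^{-1}$, where $\mathcal K_\Lambda=P_\Lambda\mathcal KP_\Lambda$. This uses the theory of trace class determinants. The case $\|\mathcal K\|=1$, which includes every nonzero projection, is treated by approximation. In [So], uniqueness is quoted from Lenard's work on the moment problem.

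2. **Mixtures** (Hough–Krishnapur–Peres–Virág [HKPV1, Lemma 21, Theorems 7 and 22]). One constructs the DPPs of finite-rank projections and computes their correlations by Cauchy–Binet. One then diagonalizes $\mathcal K_\Lambda$ and selects eigenfunctions by independent coin flips. The resulting mixture is identified by a second use of Cauchy–Binet and a limit in the rank. Uniqueness is quoted, and the gluing of the local laws is left implicit.

3. **Weak limits** (Lyons [L, §3]). One again starts from the DPPs of finite-rank projections. One proves tightness, shows that weak limit points are simple, and identifies the limits. General contractions are then dilated to projections. Uniqueness is quoted from [HKPV2, Lemma 4.2.6].

The last two are the simplest proofs I know.

### What is new

The contribution is the proof. Inclusion–exclusion dictates what the local densities of the process must be, and the only real issue is their sign. We work with the vectors $v(x)=W(\cdot,x)$ and keep just one property of them, Bessel's inequality. This property survives any orthogonal projection of the vectors. Each candidate density turns out to be a Gram determinant times the candidate probability of seeing *no points* for a projected family. So it suffices to check the sign of that one number, and a scalar differential equation does so.

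Compared with proofs 2 and 3, this removes the finite-rank processes altogether, along with Cauchy–Binet, the spectral theorem, mixtures, tightness and weak limits. Compared with proof 1, it removes operator inverses and trace class theory. Uniqueness takes two displayed lines and needs no moment problem. Beyond elementary integration and Hilbert space theory, the only theorem used is Kolmogorov's extension theorem on the configuration space.

The individual identities are classical, and all are proved below.

- The inversion in Steps 2 and 3 is the usual relation between correlation functions and Janossy densities [M], [So, §1].
- Lemma 2 is the "base times height" rule, which also drives the sampling algorithm of [HKPV1].
- Lemma 3 is Plemelj's formula for a Fredholm series (see [Si]). The underlying cycle expansion is also used in [ST].
- For a DPP already known to exist, formula (7) expresses a Janossy density through a gap probability of the Palm kernel of [ST]. It appears in that form in Nishigaki [N, §2].

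To my knowledge, this last factorization has not previously been used to prove existence.

## 2. Conventions

Let $\mathrm{Conf}(S)$ be the space of locally finite counting measures on $S$, with the vague topology. It is Polish, and its Borel $\sigma$-field is generated by the counts $\xi\mapsto\xi(B)$ of bounded Borel sets. Kolmogorov's theorem says that consistent probability laws on the finite powers of a Polish space are the marginals of a random sequence. For these facts see [K, Chapter 6 and Appendix A2].

For a Borel set $\Lambda\subset S$, let $\Lambda^*=\bigsqcup_{n\ge0}\Lambda^n$ be the set of finite tuples. Give it the measure $d\mathbf x$ that equals $\lambda^{\otimes n}/n!$ on $\Lambda^n$. The empty tuple has mass one. Write $|\mathbf x|$ for length and $\mathbf{xy}$ for concatenation. A sum over $\mathbf x\subset\mathbf z$ runs over the $2^{|\mathbf z|}$ subtuples of $\mathbf z$, and $\mathbf z\setminus\mathbf x$ is the complementary subtuple. Since $\binom{n+m}{n}/(n+m)!=1/(n!\,m!)$, we have
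$$\int_{\Lambda^*}\sum_{\mathbf x\subset\mathbf z}F(\mathbf x,\mathbf z\setminus\mathbf x)\,d\mathbf z=\int_{\Lambda^*}\int_{\Lambda^*}F(\mathbf x,\mathbf y)\,d\mathbf x\,d\mathbf y\tag{1}$$
whenever $F$ is nonnegative or integrable.

A point process $\Xi$ has the symmetric function $\rho$ on $S^*$ as its *correlation function* if
$$\mathbf E\sum_{\mathbf x\subset\Xi}f(\mathbf x)=\int_{S^*}f(\mathbf x)\rho(\mathbf x)\,d\mathbf x\tag{2}$$
for all symmetric Borel $f\ge0$. The sum runs over the finite subtuples of any enumeration of $\Xi$, with multiplicity. By linearity, (2) also holds for signed $f$ with $\int|f|\rho<\infty$.

This is the definition in [KS]. Indeed, (2) says that the $n$th factorial moment measure is $\rho\,\lambda^{\otimes n}$. In [KS] the same equality is required on the sets $\Lambda_1^{k_1}\times\dots\times\Lambda_m^{k_m}$ with disjoint bounded $\Lambda_i$. The two requirements are equivalent, because every product of bounded Borel sets is a finite disjoint union of coordinate permutations of such sets.

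## 3. The construction

Let $H$ be a separable Hilbert space, with inner product linear in the first variable. Call a Borel map $u:S\to H$ *Bessel* if
$$\int_S|\langle h,u(x)\rangle|^2\,\lambda(dx)\le\|h\|^2\qquad\text{for all }h\in H.$$
If $u$ is Bessel and $Q$ is an orthogonal projection, then $Qu$ is Bessel, because $\langle h,Qu(x)\rangle=\langle Qh,u(x)\rangle$ and $\|Qh\|\le\|h\|$.

Put
$$K_u(x,y)=\langle u(y),u(x)\rangle,\qquad\rho_u(\mathbf x)=\det[K_u(x_i,x_j)],\qquad\rho_u(\emptyset)=1.$$

**Lemma 2.** *Fix $\mathbf x=(x_1,\dots,x_n)$, and let $Q$ be the orthogonal projection onto $\{u(x_1),\dots,u(x_n)\}^\perp$. Then for every tuple $\mathbf y$,*
$$\rho_u(\mathbf{xy})=\rho_u(\mathbf x)\,\rho_{Qu}(\mathbf y).\tag{3}$$

*Proof.* A Gram determinant does not change when we subtract from one vector a linear combination of the others. So we may replace each $u(y_j)$ by $Qu(y_j)$. The Gram matrix is then block diagonal. ∎

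Applying (3) one point at a time gives Hadamard's bound
$$0\le\rho_u(\mathbf x)\le\prod_i\|u(x_i)\|^2.\tag{4}$$

**Lemma 3.** *Let $u$ be Bessel, with $\tau=\int_S\|u\|^2\,d\lambda<\infty$. Put*
$$V_u(t)=\int_{S^*}(-t)^{|\mathbf y|}\rho_u(\mathbf y)\,d\mathbf y,\qquad c_r=\int_{S^r}K_u(y_1,y_2)K_u(y_2,y_3)\cdots K_u(y_r,y_1)\,d\lambda^{\otimes r}.$$
*Then $0\le c_r\le c_1=\tau$, and*
$$V_u(t)=\exp\Big(-\sum_{r\ge1}\frac{c_r t^r}{r}\Big)\qquad(0\le t<1).\tag{5}$$
*In particular, $V_u(1)\ge0$.*

*Proof.* Each term in the permutation expansion of $\rho_u(\mathbf y)$ has modulus at most $\prod\|u(y_i)\|^2$, so Fubini's theorem applies throughout.

Define $Th=\int\langle h,u(y)\rangle\,u(y)\,\lambda(dy)$. The Bessel property says that $0\le T\le I$, and so the same holds for every power of $T$. Integrating out $y_r,\dots,y_2$ gives
$$c_r=\int_S\langle T^{r-1}u(y),u(y)\rangle\,\lambda(dy)\in[0,\tau].$$

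Let $a_m=\int_{S^m}\rho_u\,d\lambda^{\otimes m}$. By (4), $0\le a_m\le\tau^m$, so $V_u(t)=\sum_m a_m(-t)^m/m!$ is entire. Expand the determinant in $a_{m+1}$ and sort the permutations by the cycle containing $m+1$. There are $m!/(m-r)!$ such cycles of length $r+1$, each of sign $(-1)^r$. The remaining $m-r$ indices contribute $a_{m-r}$. Hence
$$\frac{a_{m+1}}{m!}=\sum_{r=0}^m(-1)^r c_{r+1}\,\frac{a_{m-r}}{(m-r)!}.$$
Multiply by $-(-t)^m$ and sum over $m$. For $|t|<1$ this gives
$$V_u'(t)=-V_u(t)\sum_{r\ge0}c_{r+1}t^r.$$
Since $V_u(0)=1$, we get (5). By continuity, $V_u(1)\ge0$. ∎

**Proposition 4.** *If $v:S\to H$ is Bessel and $\|v\|^2$ is locally integrable, then there is a unique DPP with kernel $K_v$.*

*Proof.* Write $\rho=\rho_v$. For a bounded Borel set $\Lambda$ and $\mathbf x\in\Lambda^*$, define
$$j_\Lambda(\mathbf x)=\int_{\Lambda^*}(-1)^{|\mathbf y|}\rho(\mathbf{xy})\,d\mathbf y.\tag{6}$$
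In Steps 1–3, all tuple integrals are over $\Lambda^*$. The signed ones converge absolutely, by (4) and
$$\int_{\Lambda^*}2^{|\mathbf z|}\prod_i\|v(z_i)\|^2\,d\mathbf z=\exp\Big(2\int_\Lambda\|v\|^2\,d\lambda\Big)<\infty.$$

**Step 1: positivity.** Fix $\mathbf x$, and let $Q$ project onto the orthogonal complement of the vectors $v(x_i)$. The map $1_\Lambda Qv$ is Bessel and square integrable. By Lemmas 2 and 3,
$$j_\Lambda(\mathbf x)=\rho(\mathbf x)\,V_{1_\Lambda Qv}(1)\ge0.\tag{7}$$

**Step 2: existence on $\Lambda$.** By (1),
$$\int j_\Lambda(\mathbf{xy})\,d\mathbf y=\iint(-1)^{|\mathbf w|}\rho(\mathbf{xyw})\,d\mathbf y\,d\mathbf w=\int\rho(\mathbf{xz})\sum_{\mathbf w\subset\mathbf z}(-1)^{|\mathbf w|}\,d\mathbf z=\rho(\mathbf x),$$
because the alternating sum vanishes unless $\mathbf z$ is empty. Taking $\mathbf x=\emptyset$ shows that $j_\Lambda$ is a probability density on $\Lambda^*$.

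Sample a tuple $\mathbf z$ from this density and put $\Xi^\Lambda=\sum_i\delta_{z_i}$. For symmetric $f\ge0$, (1) gives
$$\mathbf E\sum_{\mathbf x\subset\Xi^\Lambda}f(\mathbf x)=\iint f(\mathbf x)\,j_\Lambda(\mathbf{xy})\,d\mathbf y\,d\mathbf x=\int f(\mathbf x)\rho(\mathbf x)\,d\mathbf x.$$
So $\Xi^\Lambda$ has correlation function $\rho$ on $\Lambda^*$.

**Step 3: uniqueness on $\Lambda$.** Let $\Xi$ be any point process whose correlation function equals $\rho$ on $\Lambda^*$. Let $F$ be a bounded measurable function of configurations, viewed also as a symmetric function of tuples. The same alternating sum gives
$$F(\Xi|_\Lambda)=\sum_{\mathbf z\subset\Xi|_\Lambda}\ \sum_{\mathbf x\subset\mathbf z}(-1)^{|\mathbf z\setminus\mathbf x|}F(\mathbf x).$$
Taking expectations with (2), and then using (1),
$$\mathbf E\,F(\Xi|_\Lambda)=\int\rho(\mathbf z)\sum_{\mathbf x\subset\mathbf z}(-1)^{|\mathbf z\setminus\mathbf x|}F(\mathbf x)\,d\mathbf z=\int F(\mathbf x)\,j_\Lambda(\mathbf x)\,d\mathbf x.$$
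Thus $\Xi|_\Lambda$ has the law of $\Xi^\Lambda$.

**Step 4: the whole space.** Choose bounded open sets $U_r\uparrow S$, and put $B_r=U_r\setminus U_{r-1}$ with $U_0=\emptyset$. By Step 3, the restriction of $\Xi^{U_{r+1}}$ to $U_r$ has the law of $\Xi^{U_r}$. So the laws of
$$(\Xi^{U_r}|_{B_1},\dots,\Xi^{U_r}|_{B_r}),\qquad r\ge1,$$
are consistent. Kolmogorov's theorem gives a random sequence $(\eta_r)$ with these marginals. Put $\Xi=\sum_r\eta_r$.

Then $\Xi|_{U_r}$ has the law of $\Xi^{U_r}$. Every compact set lies in some $U_r$, so $\Xi$ is locally finite. It satisfies (2) by Step 2 and monotone convergence. Since $\rho$ vanishes on every pair $(x,x)$, the expected number of coincident pairs is zero, and $\Xi$ is simple.

Finally, the laws of the restrictions to the $U_r$ determine the law of a point process. So Step 3 gives uniqueness. ∎

## 4. Proof of Theorem 1

(a) Partition $S_1$ into bounded sets $B_r$ as in Step 4. Each $\mathcal WP_{B_r}$ is Hilbert–Schmidt, so it has a kernel in $L^2(S_2\times B_r)$. Explicitly, this kernel is the orthogonal series $\sum_k(\mathcal We_k)(y)\overline{e_k(x)}$, where $(e_k)$ is an orthonormal basis of $L^2(B_r)$. Let $W$ equal this kernel on $S_2\times B_r$, for each $r$. A bounded set meets only finitely many $B_r$, so $W$ is a kernel for $\mathcal W$.

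Put $v(x)=W(\cdot,x)\in H=L^2(S_2,\lambda_2)$, redefining $W(\cdot,x)$ to be zero on the null set of $x$ where it is not square integrable. By Fubini's theorem and the separability of $H$, the map $v$ is Borel and $\|v\|^2$ is locally integrable. By definition, $K_v=K_1$.

For $h\in H$ and $f\in L^2$ of bounded support, Fubini's theorem gives $\langle\mathcal Wf,h\rangle=\int f(x)\langle v(x),h\rangle\,\lambda_1(dx)$. Hence
$$(\mathcal W^*h)(x)=\langle h,v(x)\rangle\qquad\text{for a.e. }x.\tag{8}$$
Since $\|\mathcal W^*h\|\le\|h\|$, the map $v$ is Bessel. Proposition 4 now gives the unique DPP with kernel $K_1$. Using (8) twice identifies the operator:
$$(\mathcal W^*\mathcal Wf)(x)=\langle\mathcal Wf,v(x)\rangle=\langle f,\mathcal W^*v(x)\rangle=\int K_1(x,x')f(x')\,\lambda_1(dx').$$

(b) By (a), $\mathcal W^*$ has a kernel. Testing $\langle\mathcal Wf,g\rangle=\langle f,\mathcal W^*g\rangle$ on functions of bounded support shows that this kernel is $(x,y)\mapsto\overline{W(y,x)}$ almost everywhere. So (b) is part (a) for $\mathcal W^*$. ∎

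## 5. Two consequences

The first is the theorem that [KS] quotes.

**Corollary 5** ([M, So, ST]). *Let $0\le\mathcal K\le I$ on $L^2(S,\lambda)$, with $\operatorname{Tr}P_\Lambda\mathcal KP_\Lambda<\infty$ for all compact $\Lambda$. Then $\mathcal K$ has a kernel $K$ that satisfies $\int_\Lambda K(x,x)\,d\lambda=\operatorname{Tr}P_\Lambda\mathcal KP_\Lambda$ and defines a unique DPP.*

*Proof.* Take $\mathcal W=\mathcal K^{1/2}$. This is a contraction with $\|\mathcal WP_\Lambda\|_{\rm HS}^2=\operatorname{Tr}P_\Lambda\mathcal KP_\Lambda$, so Theorem 1(a) applies. Moreover, $\int_\Lambda K_1(x,x)\,d\lambda=\iint_{S\times\Lambda}|W|^2=\|\mathcal WP_\Lambda\|_{\rm HS}^2$. ∎

The second is the duality theorem. In the setting of Theorem 1(b), let $\Lambda_1\subset S_1$ and $\Lambda_2\subset S_2$ be arbitrary Borel sets. Apply Theorem 1(a) to the contractions $P_{\Lambda_2}\mathcal W$ and $P_{\Lambda_1}\mathcal W^*$. This gives DPPs $\Xi_1$ on $S_1$ and $\Xi_2$ on $S_2$, with respective kernels
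$$\int_{\Lambda_2}\overline{W(y,x)}\,W(y,x')\,\lambda_2(dy)\qquad\text{and}\qquad\int_{\Lambda_1}W(y,x)\,\overline{W(y',x)}\,\lambda_1(dx).$$

**Corollary 6** ([KS, Theorem 2.6]). *The counts $\Xi_1(\Lambda_1)$ and $\Xi_2(\Lambda_2)$ have the same law.*

*Proof.* For the process of Proposition 4, take $f(\mathbf x)=(-t)^{|\mathbf x|}1_{\Lambda^*}(\mathbf x)$ in (2). This gives
$$\mathbf E\,(1-t)^{\Xi(\Lambda)}=V_{1_\Lambda v}(t)\qquad\text{whenever }\int_\Lambda\|v\|^2\,d\lambda<\infty.\tag{9}$$
Both counts have mean $\tau=\iint_{\Lambda_2\times\Lambda_1}|W|^2$.

Suppose $\tau<\infty$. By (5) and (9), it suffices to show that the two sides have the same numbers $c_r$. Consider
$$\int_{\Lambda_1^r\times\Lambda_2^r}\ \prod_{i=1}^r\overline{W(y_i,x_i)}\,W(y_i,x_{i+1})\ d\lambda_1^{\otimes r}\,d\lambda_2^{\otimes r},\qquad x_{r+1}=x_1.$$
By Cauchy–Schwarz, the integral of the modulus is at most $\tau^r$. Integrating first in the $y_i$ gives $c_r$ for $\Xi_1$ on $\Lambda_1$. Integrating first in the $x_i$ gives $c_r$ for $\Xi_2$ on $\Lambda_2$.

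Suppose $\tau=\infty$. For bounded Borel $B\subset\Lambda_\ell$, (5) and (9) give $\mathbf E\,2^{-\Xi_\ell(B)}\le\exp(-\tfrac12\mathbf E\,\Xi_\ell(B))$. Letting $B\uparrow\Lambda_\ell$ shows that both counts are almost surely infinite. ∎
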